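# A short proof of the $\epsilon$-expansion for long-range $O(n)$ models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n$-component $|\varphi|^4$ model ($n\ge1$) and the weakly self-avoiding walk ($n=0$) on $\mathbb Z^d$, $d=1,2,3$, with interaction $(-\Delta)^{\alpha/2}$ and $\alpha=\frac12(d+\epsilon)$. Slade proved that at weak coupling the susceptibility exponent is $1+\frac{n+2}{n+8}\frac\epsilon\alpha+O(\epsilon^2)$, and obtained the corresponding result for the specific heat. His proof uses a renormalisation group map constructed in five earlier papers. We give a self-contained proof of both theorems, valid for every sufficiently small coupling. Our map is given by one formula, needs no extraction step, and obeys the same estimate at all scales. The critical flow and its derivatives are obtained from complex analysis in the bare mass.

## 1 Introduction and main results

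### 1.1 Introduction

An $O(n)$ model whose interaction decays like $r^{-(d+\alpha)}$, with $0<\alpha<2$, has upper critical dimension $2\alpha$. The expansion of Wilson and Fisher [WF72] can therefore be carried out in an integer dimension, with $\epsilon=2\alpha-d$ as the small parameter. The calculation of Fisher, Ma and Nickel [FMN72], together with scaling relations, predicts the susceptibility and specific heat exponents
$$\gamma=1+\bar\gamma\frac\epsilon\alpha+O(\epsilon^2),\qquad \alpha_H=\frac{4-n}{n+8}\frac\epsilon\alpha+O(\epsilon^2),\qquad\text{where }\bar\gamma=\frac{n+2}{n+8}.\tag{1.1}$$

Non-Gaussian fixed points and trajectories for such models were constructed in [BMS03, Abd07, MS08], and hierarchical exponents were computed in [ACG13]. Slade [Sla18] proved (1.1) on $\mathbb Z^d$, and his method was extended to the critical two-point function in [LSW17]. The proof in [Sla18] adapts the renormalisation group map of [BS15, BBS15b]. Park's recent construction for $d\ge4$ [Par25] extends the same map. We know of no other proof of (1.1).

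The proof below uses no estimate from these papers. Apart from textbook facts about Gaussian integrals and analytic functions, it imports only Kato's resolvent formula (9.1) and the supersymmetric representation (10.1).

### 1.2 The $|\varphi|^4$ model

Let $\Lambda=\mathbb Z^d/L^N\mathbb Z^d$. On $\mathbb Z^d$ and on $\Lambda$, the operator $-\Delta$ has Fourier multiplier $\lambda(k)=2\sum_i(1-\cos k_i)$, and $(-\Delta)^{\alpha/2}$ has multiplier $\lambda(k)^{\alpha/2}$. For $\varphi:\Lambda\to\mathbb R^n$ put $\tau_x=\frac12|\varphi_x|^2$. Given $g>0$ and $\nu\in\mathbb R$, let $\langle\cdot\rangle_N$ denote expectation for the probability measure
$$Z_{g,\nu,N}^{-1}\exp\Big(-\tfrac12(\varphi,(-\Delta)^{\alpha/2}\varphi)-\sum_x(g\tau_x^2+\nu\tau_x)\Big)d\varphi .$$
Set $\chi_N(\nu)=\sum_x\langle\varphi^1_0\varphi^1_x\rangle_N$ and $p_N(\nu)=L^{-dN}\log Z_{g,\nu,N}$. The *susceptibility* is $\chi=\lim_N\chi_N$, and the *specific heat* is $c_H=\partial_\nu^2\lim_Np_N$. Their existence is part of the theorems.

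### 1.3 Weakly self-avoiding walk

Let $X$ be the continuous-time walk on $\mathbb Z^d$ with generator $-(-\Delta)^{\alpha/2}$. Let $I_T$ be the sum over sites of the squares of its local times up to time $T$. For $n=0$ we define
$$\chi(\nu)=\int_0^\infty E_0(e^{-gI_T})e^{-\nu T}dT,$$
and we define $\chi_N$ in the same way on $\Lambda$.

### 1.4 Main results

Throughout, $d\in\{1,2,3\}$, $\alpha=\frac12(d+\epsilon)$, and $\tau^{(\alpha)}=((-\Delta_{\mathbb Z^d})^{\alpha/2})^{-1}_{00}$.

**Theorem 1.1.** *Let $n\ge0$ and let $L$ be sufficiently large. There are $\epsilon_0,C>0$, depending only on $n$ and $L$, with the following property. For $\epsilon,g\in(0,\epsilon_0]$ there is a $\nu_c$ such that, for $0<t\le\frac12$, the susceptibility exists at $\nu_c+t$ and*
$$a^{-1}t^{-(1+\bar\gamma\epsilon/\alpha-C\epsilon^2)}\le\chi(\nu_c+t)\le a\,t^{-(1+\bar\gamma\epsilon/\alpha+C\epsilon^2)}.\tag{1.2}$$
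*The constant $a$ depends only on $n$, $L$ and an upper bound for $\max\{g/\epsilon,\epsilon/g\}$. Moreover,*
$$\nu_c=-(n+2)\tau^{(\alpha)}g\,(1+O(g)).\tag{1.3}$$

**Theorem 1.2.** *Let $n\ge1$, with $L,\epsilon,g$ as above. Then $c_H=c_H(\nu_c+t)$ exists for all sufficiently small $t>0$, and*
$$t^{-(\frac{4-n}{n+8}\frac\epsilon\alpha-C\epsilon^2)}\le c_H\le t^{-(\frac{4-n}{n+8}\frac\epsilon\alpha+C\epsilon^2)}\quad(n<4),\qquad c_H\le t^{-C\epsilon^2}\quad(n=4).$$
*For $n>4$, $c_H$ stays bounded away from $0$ and $\infty$ as $t\downarrow0$.*

These statements contain Theorems 1.1 and 1.2 of [Sla18], where $g\in[\frac{63}{64}\bar s,\frac{65}{64}\bar s]$ for some $\bar s\asymp\epsilon$.

### 1.5 Organisation

Sections 2 and 3 introduce the scales and norms. Section 4 constructs and estimates the renormalisation group map. Sections 5 and 6 derive and solve the flow equations, and Sections 7 and 8 prove the theorems. The covariance decomposition is constructed in Section 9. We use the notation of $n\ge1$ until Section 10, which supplies what is needed for $n=0$.

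The letter $c$ denotes positive constants that depend only on $n$. Constants implicit in $O(\cdot)$ and $\asymp$ may also depend on $L$, but not on $j,N,m^2,g,\epsilon$ unless we say so. We first take $L$ large and then take $\epsilon_0$ small. In particular, $\epsilon\le\frac1{10}$ and $L^\epsilon\le2$.

### 1.6 Discussion

**What is borrowed.** The polymer representation goes back to [BY90] and is used here in the form of [Bry09, BS15]. From the latter works we take the ideas of a norm on Taylor series, of two field scales $\ell$ and $h$, of a gradient regulator, and of sharing a small polymer among its blocks. We also follow them in absorbing a Taylor remainder into $e^{-V}$. Reblocking rules that treat small polymers specially appear in [Bry09, ABKM19].

Tuning so that $\chi=m^{-2}$ and then integrating $\partial_\nu\chi$ follows [BBS15a]. The tree term in Section 5 corresponds to the change of variables in [BBS15b, Sla18]. The nested domains of Section 6 are a complex version of the argument of Bleher and Sinai [BS73]. Section 9 is a telescoping variant of Bauerschmidt's polynomial decomposition [Bau13], combined with Kato's formula as in [Mit16].

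**What is simpler.** Four changes account for the shorter proof.

1. Terms that must cancel are assigned to the same new polymer, and their cancellation is used only at zero field. In the large-field norm we propagate only a fixed small bound. The composition of six maps in [BS15] is thereby replaced by formula (4.2).
2. The second-order part of the polymer activity is defined by a contracting recursion and is never computed. Its effect on the flow follows from the law of total variance. No loop diagram beyond the bubble has to be estimated.
3. The norms follow an explicit running coupling. We need no fixed point, no scaling limit of the covariances, and no separate analysis beyond the mass scale.
4. The theorems of Rouché and Koebe replace the fixed-point problem on a sequence space, as well as all estimates on derivatives of the map.

## 2 Finite-range covariance decomposition

Fix $m^2\in(0,1]$. With an absolute constant $\ell_0$, define the real number $j_m$ and two sequences by
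$$j_m=\alpha^{-1}\log_Lm^{-2},\qquad \ell_j=\ell_0L^{-(d-\alpha)j/2}2^{-(j-j_m)_+},\qquad \beta_j=L^{dj}\ell_j^4=\ell_0^4L^{\epsilon j}16^{-(j-j_m)_+}.$$
We write $\nabla^a$ for a product of $|a|$ nearest-neighbour differences. The next proposition is proved in Section 9.

**Proposition 2.1.** *There are polynomials $C_1,C_2,\dots$ in $-\Delta$, nonnegative on $[0,4d]$ and continuous in $m^2$, with the following properties.*

(i) *$\sum_jC_j=((-\Delta)^{\alpha/2}+m^2)^{-1}$, and the kernel $C_j(x)$ vanishes for $|x|_\infty\ge\frac14L^j$.*

(ii) *On $\mathbb Z^d$, and on $\Lambda$ if $j<N$,*
$$|\nabla^aC_{j+1}(x)|\le L^{-j|a|}\ell_j^2\qquad(|a|\le10).\tag{2.1}$$
*If $N\ge j_m$, the torus kernel $C_{>N}=\sum_{i>N}C_i$ obeys this bound with $j=N$.*

(iii) *$\sum_xC_{j+1}(x)\ge cL^{\alpha j}$ for $0\le j\le j_m$.*

Let $w_j=C_1+\dots+C_j$, $w_j^{(k)}=\sum_xw_j(x)^k$, and $b_j=w^{(2)}_{j+1}-w^{(2)}_j$. Define
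$$\frac1{\bar g_j}=\frac1g+(n+8)w_j^{(2)},\qquad s_j=\bar g_j\beta_j,\qquad h_j=(\bar g_jL^{dj})^{-1/4}=\ell_js_j^{-1/4},\qquad r_j=8(n+2)\bar g_j\ell_j^2 .$$
Here $\bar g_j$ approximates the running coupling, and $s_j$ is the small parameter. The quartic term becomes important for fields of size $h_j$, and $r_j$ bounds the running mass.

**Lemma 2.2.** *We have $b_j\asymp\beta_j$ for $j\le j_m$, and $s_{j+1}\le s_j/8$ for $j\ge j_m$. For all $j$,*
$$w_j^{(1)}=O(L^{dj}\ell_j^2),\qquad 0\le b_j\le O(\beta_j),\qquad w_j^{(2)}\asymp\sum_{i<j}\beta_i,\tag{2.2}$$
$$s_*:=\sup_js_j=O(g+\epsilon),\qquad \sum_{i<j}s_i^2=O(1+\epsilon^2(j\wedge j_m)),\tag{2.3}$$
$$\frac{\bar g_{j+1}}{\bar g_j}=1+O(s_j),\qquad \frac{s_{j+1}}{s_j}\in[\tfrac1{32},2],\qquad \frac{\ell_{j+1}}{\ell_j},\ \frac{h_{j+1}}{h_j}\in[\tfrac12L^{-d/4},2L^{-d/4}].\tag{2.4}$$

*Proof.* The sequence $L^{dj}\ell_j^2$ grows geometrically, so (i) and (ii) give $\sum_x|w_{j+1}(x)|=O(L^{dj}\ell_j^2)$. This proves the upper bounds in (2.2). By positive semi-definiteness and the Cauchy–Schwarz inequality,
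$$b_j\ge\sum_xC_{j+1}(x)^2\ge L^{-d(j+1)}\Big(\sum_xC_{j+1}(x)\Big)^2 .$$
The lower bounds now follow from (iii) and the geometric decay of $\beta_j$ beyond $j_m$.

For $j\le j_m+1$ put $y=\sum_{i<j}L^{\epsilon i}\ge j$. Since $L^{\epsilon j}=1+(L^\epsilon-1)y$,
$$s_j=O\Big(\frac{1+\epsilon y}{g^{-1}+y}\Big)=O\Big(\frac1{g^{-1}+j}+\epsilon\Big).$$
For $j\ge j_m$ we have $s_{j+1}/s_j\le L^\epsilon/16$, and (2.3) follows. Finally, $\bar g_j/\bar g_{j+1}=1+(n+8)b_j\bar g_j$ gives (2.4). ∎

## 3 First aspects of the renormalisation group method

### 3.1 Progressive integration

Write $\theta F=F(\varphi+\zeta)$, and let $\mathbb E_C$ integrate a centred Gaussian field $\zeta$ whose components are independent with covariance $C$. Then $\mathbb E_{C+C'}\theta=\mathbb E_{C'}\theta\circ\mathbb E_C\theta$.

Let $\mathcal U$ be the space of polynomials $V=g_V\tau^2+\nu_V\tau+u_V$ with complex coefficients. We write $V(X)=\sum_{x\in X}V(\varphi_x)$ and
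$$|V|_j=L^{dj}\max\{|g_V|\ell_j^4,\ |\nu_V|\ell_j^2,\ |u_V|\}.$$
Gaussian convolution preserves $\mathcal U$, because
$$\mathbb E_C\theta\,\tau=\tau+\tfrac n2C(0),\qquad \mathbb E_C\theta\,\tau^2=\tau^2+(n+2)C(0)\tau+\tfrac{n(n+2)}4C(0)^2.\tag{3.1}$$

Put $\nu=m^2+\nu_0$, $V_0=g\tau^2+\nu_0\tau$, $C=((-\Delta)^{\alpha/2}+m^2)^{-1}$, and $Z=\mathbb E_C\theta e^{-V_0(\Lambda)}$. Let $\mathbf 1$ be the constant field $(1,0,\dots,0)$. Since $C^{-1}\mathbf 1=m^2\mathbf 1$, a translation of $\zeta$ gives
$$Z(t\mathbf 1)=e^{-t^2m^2L^{dN}/2}\,\mathbb E_C\,e^{tm^2\sum_x\zeta^1_x-V_0(\Lambda,\zeta)}.$$
Therefore
$$\chi_N(\nu)=m^{-2}+m^{-4}L^{-dN}\partial_t^2\log Z(t\mathbf 1)\big|_{t=0}.\tag{3.2}$$

When the scale $j$ is fixed we omit it, write $+$ for $j+1$, and put $\mathbb E=\mathbb E_{C_{j+1}}$. At $j=N\ge j_m$ we put $\mathbb E=\mathbb E_{C_{>N}}$.

### 3.2 Polymers and localisation

A *$j$-block* is a translate of $\{0,\dots,L^j-1\}^d$ by a vector in $L^j\mathbb Z^d$. A *$j$-polymer* $X$ is a union of $j$-blocks, and $|X|$ is the number of its blocks. Connectedness refers to $\ell^\infty$ adjacency. Set
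$$M=2^{d+2},\qquad e(X)=(|X|-M)_+ .$$
A connected polymer is *small* if $e(X)=0$ and *large* otherwise. For a block $B$, let $B^*$ be the cube of $(2M+1)^d$ blocks centred at $B$. It contains every small polymer that contains $B$.

Let $\mathcal N(X)$ consist of the smooth, $O(n)$-invariant, complex functions of $(\varphi_x)_{x\in X}$ whose derivatives grow at most polynomially. An *activity* $K$ assigns an element $K(X)\in\mathcal N(X)$ to each connected $j$-polymer. We require it to be covariant under translations by $L^j\mathbb Z^d$ and under the reflection $x\mapsto-x-(1,\dots,1)$. This reflection preserves the blocks of every scale. We extend $K$ to all polymers as a product over components, with $K(\varnothing)=1$.

Starting from $u_0=0$ and the activity $K_0=0$, we will maintain the representation
$$\mathbb E_{w_j}\theta e^{-V_0(\Lambda)}=e^{-u_j(\Lambda)}\sum_Xe^{-V_j(\Lambda\setminus X)}K_j(X),\qquad V_j=g_j\tau^2+\nu_j\tau,\tag{3.3}$$
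where the sum is over all $j$-polymers.

For an activity $K$, let
$$SK(B)=\sum_{X\text{ small},\ X\supset B}|X|^{-1}K(X).$$
This function is invariant under point reflection through the centre of $B$. On constant fields, its Taylor series at $0$ has the form $f_0+f_1\tau+f_2\tau^2+\cdots$, with coefficients independent of $B$. We define
$$\operatorname{Loc}K=L^{-dj}(f_0+f_1\tau+f_2\tau^2)\in\mathcal U.$$

### 3.3 Norms

For $F\in\mathcal N(X)$, let $F^{[k]}(\varphi)$ be the part of degree $k$ of the Taylor series of $F$ at $\varphi$. It is a polynomial in the increment $\dot\varphi$. A *letter* is a linear form $L^{j|a|}\nabla^a\dot\varphi^i_x$ with $x\in X$ and $|a|\le2$, and a *word* is a product of letters. For a homogeneous polynomial $P$, let $|P|_1$ be the least $\ell^1$ norm of the coefficients in a representation of $P$ as a linear combination of words. Define
$$\|F\|_{\varphi,r}=\sum_{k\ge0}r^k|F^{[k]}(\varphi)|_1 .$$
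This seminorm is submultiplicative, and it does not increase when $X$ or $j$ is increased. Also,
$$\|\theta F\|_{\varphi,r}\le\|F\|_{\varphi+\zeta,\,r+\ell},\qquad \|\mathbb EF\|_{\varphi,r}\le\mathbb E\|F\|_{\varphi,r}.\tag{3.4}$$
The added $\ell$ is needed only for $n=0$. Directly from the definitions,
$$\|V(B)\|_{0,\ell}\le c|V|_j,\qquad|\operatorname{Loc}K|_j\le4\|SK(B)\|_{0,\ell}.\tag{3.5}$$

Let $\|\varphi\|_X$ be the largest absolute value of a letter evaluated at $\varphi$. Let $[\varphi]_X$ be the same maximum over letters with $|a|\ge1$. The regulator is
$$G(X,\varphi)=\exp\Big(\sum_{B\subset X}[\varphi]_B^2/h^2\Big).$$
If $X$ lies in a $(j+1)$-polymer $U$, then
$$G(X,\varphi+\zeta)\le G(X,\varphi)^2G(X,\zeta)^2,\qquad G(X,\varphi)^2\le G_+(U,\varphi)^{1/2}.\tag{3.6}$$
The second bound holds because $2L^dL^{-2}(h_+/h)^2\le8L^{d/2-2}\le\frac12$.

Put $A_0=15^{L^d}$ and $A=A_0^{2M}$. We use two norms on activities, with suprema over connected $X$:
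$$|K|_j=\sup_XA^{e(X)}\|K(X)\|_{0,\ell},\qquad \|K\|_j=\sup_{X,\varphi}A^{e(X)}\frac{\|K(X)\|_{\varphi,h}}{G(X,\varphi)}.$$

### 3.4 Three elementary estimates

Let $F^{<p}$ denote the Taylor polynomial of $F$ at $0$ of degree less than $p$.

**Lemma 3.1.** *For $F\in\mathcal N(X)$ and $\ell\le r\le h$,*
$$\|F^{<p}\|_{\varphi,r}\le\Big(\frac{r+\|\varphi\|_X}\ell\Big)^p\|F\|_{0,\ell},\qquad \|F-F^{<p}\|_{\varphi,r}\le2\Big(\frac{r+\|\varphi\|_X}h\Big)^p\sup_{0\le t\le1}\|F\|_{t\varphi,h}.\tag{3.7}$$
*If $r+\ell\le h/2$, then*
$$\|\theta F-F\|_{\varphi,r}\le h^{-1}(\ell+\|\zeta\|_X)\sup_{\varphi'}\|F\|_{\varphi',h}.\tag{3.8}$$

*Proof.* Expanded about $\varphi$, a word of length $k$ has norm at most $(r+\|\varphi\|_X)^k$. This gives the first bound.

Let $R=F-F^{<p}$. For $k\ge p$ we have $R^{[k]}=F^{[k]}$ and $r^k\le(r/h)^ph^k$. For $k<p$, the function $t\mapsto R^{[k]}(t\varphi)$ vanishes to order $p-k$ at $0$. Its derivative arises from $R^{[k+1]}(t\varphi)$ by evaluating one letter at $\varphi$, in all possible ways. Taylor's theorem therefore gives
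$$|R^{[k]}(\varphi)|_1\le\binom pk\|\varphi\|_X^{p-k}\sup_t|F^{[p]}(t\varphi)|_1 .$$
Summation over $k$ proves the second bound.

For (3.8), differentiate $F(\varphi+t\zeta)$ in $t$ in the same way, and use $k(r+\ell)^{k-1}\le h^{k-1}$. ∎

Call $V\in\mathcal U$ *stable at scale $j$* if $|g_V/\bar g_j-1|\le\frac12$, $|\nu_V|L^{dj}h^2\le1$ and $|u_V|L^{dj}\le1$.

**Lemma 3.2.** *If $V$ is stable, $Y\subset\Lambda$ is any set, and $0\le t\le1$, then*
$$\|e^{-tV(Y)}\|_{\varphi,h}\le\exp\Big(tL^{-dj}\sum_{x\in Y}(c-|\varphi_x|^2/h^2)\Big).$$

*Proof.* By submultiplicativity we may take $Y=\{x\}$. The norm is then at most $\exp\big(t(-\operatorname{Re}V(\varphi_x)+\sum_{k\ge1}h^k|V^{[k]}(\varphi_x)|_1)\big)$. With $y=|\varphi_x|/h$, the exponent is at most $tL^{-dj}(-y^4/8+c(1+y)^3)$. ∎

**Lemma 3.3.** *There is a $c_0=c_0(n)>0$ such that $\mathbb E\exp(c_0\|\zeta\|_B^2/\ell^2)\le2$ for each block $B$. Moreover,*
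$$H(X):=\exp\Big(c_0L^{-d}\sum_{B\subset X}\|\zeta\|_B^2/\ell^2\Big)\quad\text{obeys}\quad\mathbb EH(X)\le2^{|X|}.$$

*Proof.* The one-dimensional Sobolev inequality, applied in each coordinate, gives
$$\max_Bf^2\le c\sum_{a\in\{0,1\}^d}L^{-dj}\sum_{x\in B}(L^{j|a|}\nabla^af_x)^2 .$$
By (2.1), $\|\zeta\|_B^2/\ell^2$ is thus at most $c$ times an average of squares of centred Gaussians with variance at most $1$. Jensen's inequality proves the first claim.

For the second, divide the blocks into $L^d$ classes according to their position modulo $L$. Within a class the variables $\|\zeta\|_B$ are independent. Now apply Hölder's inequality. ∎

Since $\ell/h=s^{1/4}$ is small, $G(X,\zeta)^4\le H(X)$. Any fixed power of $2+\|\zeta\|_X/\ell$ is $O(H(X)^{1/2})$, and its expectation is at most $c|X|$. In particular, by (3.4) and (3.7), a polynomial $P\in\mathcal N(X)$ of degree less than $12$ satisfies
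$$\|\mathbb E\theta P\|_{0,\ell}\le c|X|\,\|P\|_{0,\ell}.\tag{3.9}$$

## 4 Nonperturbative analysis

### 4.1 The renormalisation group map

Let $j<N$. Given $V$ with $u_V=0$ and an activity $K$, put
$$\bar V=\mathbb E\theta V,\qquad \hat V=\bar V-\operatorname{Loc}\mathbb E\theta K=:V_++\delta u,\qquad D(B)=\theta e^{-V(B)}-e^{-\hat V(B)},\tag{4.1}$$
where $\delta u$ is the constant term of $\hat V$.

A *configuration* $\omega$ consists of $j$-polymers $Y\subset X$ and one marked block in each component of $X$. Let $\pi(X)$ be the number of ways to choose the marks. The *hull* of $\omega$ is the smallest $(j+1)$-polymer that contains $X$ and contains $B^*$ for every marked block $B$. We write $\omega\to U$ if the hull is $U$. Define
$$K_+(U)=\sum_{\omega\to U}\frac{J}{\pi(X)}\,\mathbb E\Big[\theta K(Y)\prod_{B\subset X\setminus Y}D(B)\Big],\qquad J=e^{-V_+(U\setminus X)+\delta u(X)}.\tag{4.2}$$

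**Lemma 4.1.** *Formula (4.2) factorises over the components of $U$ and defines an activity at scale $j+1$. It advances (3.3), with $u_{j+1}=u_j+\delta u$.*

*Proof.* Insert $\theta e^{-V(B)}=e^{-\hat V(B)}+D(B)$ and expand:
$$\theta\sum_Ye^{-V(\Lambda\setminus Y)}K(Y)=\sum_{Y\subset X}e^{-\hat V(\Lambda\setminus X)}\,\theta K(Y)\prod_{B\subset X\setminus Y}D(B).$$
Average over the marks, sort by the hull, and use $e^{-\hat V(\Lambda\setminus X)}=e^{-\delta u(\Lambda)}e^{-V_+(\Lambda\setminus U)}J$. Taking the expectation gives (3.3) at scale $j+1$.

Each marked component has a connected hull. A configuration with hull $U$ is therefore the same thing as one configuration for each component of $U$. These components are farther apart than the range of $C_{j+1}$, so the expectation factorises. Locality and the symmetries are evident from (4.2). ∎

We record two further consequences of the formula. First, $K_+(U)$ involves only polymers inside $U$, and a small polymer at a scale below $N$ does not wrap around the torus. Hence $V_j$ and $u_j$ are the same for all $N\ge j$.

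Second, $K_j(X)$ is built from functions $e^{-V}$ by finitely many sums, products and Gaussian convolutions. As long as the quartic coefficients have positive real part, each field derivative of $K_j(X)$ is bounded, locally uniformly in the parameters. By dominated convergence, $V_{j+1}$ and $u_{j+1}$ are then analytic in $\nu_0\in\mathbb C$ and jointly continuous in $(m^2,\nu_0)$. They are real when $\nu_0$ is real.

### 4.2 Summation over configurations

The *pieces* of $\omega$ are the components of $Y$, called $K$-pieces, and the blocks of $X\setminus Y$, called $D$-pieces. In the next lemma, $|U|$ and $e(U)$ refer to scale $j+1$.

**Lemma 4.2.** *Consider a set of configurations with hull $U$. Suppose that each $\omega$ in the set, with pieces $Y_1,\dots,Y_k$, is given a weight*
$$0\le a(\omega)\le3^{L^d|U|}\prod_i\delta_iA^{-e(Y_i)} .$$
*Then $A^{e(U)}\sum_\omega a(\omega)\le\max_\omega\prod_i(A^M\delta_i)$. If each $\omega$ has just one piece and that piece is large, the bound improves to $L^{-1}\max_\omega\delta_1$.*

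*Proof.* A walk around a spanning tree visits all blocks of $Y_i$ in at most $2|Y_i|$ steps. Cut it into runs of at most $\lfloor L/2\rfloor$ blocks. The cubes $B^*$ along one run meet at most $2^d$ blocks of scale $j+1$. For large $L$, it follows that
$$|U|\le\sum_i\big(2^d+\tfrac14|Y_i|\big)\le\sum_i\big(\tfrac12M+\tfrac14e(Y_i)\big).$$
There are at most $5^{L^d|U|}$ configurations with hull $U$. The first claim thus follows from $A_0^{|U|}A^{e(U)}\le A^{2|U|}\le\prod_iA^{M+e(Y_i)}$.

For one piece with $e=e(Y_1)\ge1$, we have $e(U)\le e/4$. Hence $A_0^{|U|}A^{e(U)-e}\le A_0^{M/2}A^{-e/2}\le L^{-1}$. ∎

### 4.3 The second-order activity

We now isolate the terms of (4.2) that are linear in $K$ or quadratic in $V$. Write $B\to U$ if $U$ is the smallest $(j+1)$-polymer containing $B^*$. For an activity $P$ and connected $U$, let
$$\mathcal LP(U)=\sum_{B\to U}\big[S\mathbb E\theta P(B)-(\operatorname{Loc}\mathbb E\theta P)(B)\big]+\sum_{\substack{\omega\to U\\X=Y\text{ large}}}|Y|^{-1}\mathbb E\theta P(Y),$$
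$$q(V)(U)=\frac12\sum_{B\to U}\operatorname{Var}(\theta V(B))+\sum_{\substack{\omega\to U,\ Y=\varnothing\\X=B\cup B',\ |X|=2}}\pi(X)^{-1}\operatorname{Cov}(\theta V(B),\theta V(B')).$$
Here variance and covariance are bilinear and refer to $\mathbb E$. The activity $q(V)$ is supported on small polymers, and $|q(V)|_{j+1}=O(|V|_j^2)$. Two blocks with disconnected hull have zero covariance. Summing over connected polymers, we therefore obtain
$$\sum_U\mathcal LP(U)=\sum_X\mathbb E\theta P(X)-(\operatorname{Loc}\mathbb E\theta P)(\Lambda),\qquad\sum_Uq(V)(U)=\tfrac12\operatorname{Var}(\theta V(\Lambda)).\tag{4.3}$$

**Lemma 4.3.** *If each $P(X)$ is a polynomial of degree less than $12$, then $|\mathcal LP|_{j+1}\le cL^{-1/2}|P|_j$.*

*Proof.* By (3.9) and Lemma 4.2, large polymers contribute at most $cL^{-1}|P|_j$.

The first sum in $\mathcal LP(U)$ is empty unless $|U|\le2^d$, and it has at most $2^dL^d$ terms. Let $F\in\mathcal N(B^*)$ be one of them. By (3.5) and (3.9), $\|F\|_{0,\ell}\le c|P|_j$. It suffices to gain a factor $cL^{-d-1/2}$ on passing to scale $j+1$ and radius $\ell_+$.

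The polynomial $F$ is even, and its parts of degree $0$, $2$ and $4$ vanish on constant fields. By (2.4), the change of radius gains $cL^{-kd/4}$ in degree $k$. This is enough for $k\ge6$.

For $k=2,4$, fix $x_0\in B$ and write $\dot\varphi=\varphi^{(0)}+\varphi^{(1)}+\varphi^{(2)}$ near $B^*$, where
$$\varphi_x^{(0)}=\dot\varphi_{x_0},\qquad\varphi_x^{(1)}=(x-x_0)\cdot\nabla\dot\varphi_{x_0}.$$
Sum differences along lattice paths in $B^*$. This expresses any scale-$j$ letter of $\varphi^{(i)}$ as a combination of scale-$(j+1)$ letters of $\dot\varphi$, with coefficients of $\ell^1$ norm at most $cL^{-i}$.

In degree $4$, the term containing only $\varphi^{(0)}$ vanishes. The total gain is therefore $cL^{-d-1}$.

In degree $2$, the term containing only $\varphi^{(0)}$ again vanishes. So does the cross term between $\varphi^{(0)}$ and $\varphi^{(1)}$, by reflection through the centre of $B$. The total gain is $cL^{-d/2-2}$, which suffices because $d\le3$. ∎

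By (3.1), the map $V\mapsto\bar V$ is invertible modulo constants. Ignoring constant terms, $|V|_j\le c|\bar V|_{j+1}$. We may thus define activities $P_j(V)$, homogeneous quadratic in $(g_V,\nu_V)$, by
$$P_0=0,\qquad P_{j+1}(\bar V)=\mathcal LP_j(V)+q(V).\tag{4.4}$$
They are supported on small polymers and have degree less than $12$ in the field. For large $L$, Lemma 4.3 and induction give, uniformly in $j$,
$$|P_j(V)|_j=O(|V|_j^2).\tag{4.5}$$

### 4.4 The main estimate

Let $\delta=\frac14A^{-2M}$. Given $\kappa>0$, let $\mathbb D_j$ be the set of pairs $(V,K)$ with $u_V=0$ and
$$|g_V/\bar g_j-1|\le\tfrac14,\qquad|\nu_V|\le r_j,\qquad\|K\|_j\le\delta,\qquad|K-P_j(V)|_j\le\kappa s_j^3 .$$

**Theorem 4.4.** *There is a $\kappa=\kappa(n,L)$ such that, for $\epsilon_0$ small, $j<N$ and $(V,K)\in\mathbb D_j$,*
$$\|K_+\|_{j+1}\le\delta,\qquad|K_+-P_{j+1}(V_+)|_{j+1}\le\kappa s_{j+1}^3,$$
*and, in the norm $|\cdot|_j$,*
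$$\hat V=\bar V-\operatorname{Loc}\mathbb E\theta P_j(V)+O(s_j^3)=\bar V+O(s_j^2).\tag{4.6}$$

*Proof.* We require $\kappa s_*\le1$. Then $|V|_j=O(s)$ and $|K|_j=O(s^2)$, with constants independent of $\kappa$. Of the constants below, only the one in the $O(s^3)$ term of (4.6) depends on $\kappa$.

**The polynomial $\hat V$.** Write $K^<=K^{<12}$. Since $(\ell/h)^{12}=s^3$, (3.7) gives, for connected $Y$,
$$\|\theta(K-K^<)(Y)\|_{0,\ell}\le O(s^3)A^{-e(Y)}H(Y),\qquad\|\theta K(Y)\|_{0,\ell}\le O(s^2)A^{-e(Y)}H(Y).\tag{4.7}$$
Hence $\hat V=\bar V-\operatorname{Loc}\mathbb E\theta K^<+O(s^3)$, and (4.6) follows from (3.5) and (3.9). In particular, $V_+$ is stable at scale $j+1$ and $L^{dj}\delta u=O(s)$. Lemma 3.2 gives
$$\|J\|_{\varphi,h_+}\le\exp\Big(c|U|-L^{-d(j+1)}\sum_{x\in U\setminus X}|\varphi_x|^2/h_+^2\Big).\tag{4.8}$$
Thus $\|J\|_{\varphi,h_+}\mathbb EH(X)\le3^{L^d|U|}$, which is the prefactor allowed in Lemma 4.2.

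**The large-field norm.** By (4.6), $V+z(\hat V-V)$ is stable at scale $j$ for complex $|z|\le s^{-1/4}$. Cauchy's formula in $z$ and Lemma 3.2 give $\|e^{-V(B)}-e^{-\hat V(B)}\|_{\varphi,h}=O(s^{1/4})$. Together with (3.8) and (3.6), this shows that the pieces obey
$$\|D(B)\|_{\varphi,h_+}\le O(s^{1/4})H(B),\qquad\|\theta K(Y)\|_{\varphi,h_+}\le\delta A^{-e(Y)}G(Y,\varphi)^2H(Y).$$
The pieces are disjoint, so the product of the factors $G^2$ is at most $G_+(U,\varphi)$. For small $s$, Lemma 4.2 bounds the contributions to $\|K_+\|_{j+1}$ as follows:

- two or more pieces contribute at most $(A^M\delta)^2=\delta/4$;
- a single $D$-piece contributes $O(s^{1/4})$;
- a single large $K$-piece contributes at most $\delta/L$.

There remains a single small $K$-piece $Y$. Then $|U|\le2^d$, and there are at most $cL^d$ such configurations with hull $U$. Apply (3.7) with $p=6$ and $r=2h_+$. We have $(h_+/\ell)^6|K|_j=O(s^{1/2})$ and $(h_+/h)^6\le cL^{-3d/2}$. Since $|Y|\le M$, Lemma 3.3 and the Cauchy–Schwarz inequality give
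$$\|\mathbb E\theta K(Y)\|_{\varphi,h_+}\le\big(O(s^{1/2})+cL^{-3d/2}\delta\big)\big(1+\|\varphi\|_Y/h_+\big)^6G_+(U,\varphi)^{1/2}.$$

To absorb the polynomial factor, let $\mu_{B'}=\min_{x\in B'}|\varphi_x|$ for each $(j+1)$-block $B'\subset U$. Then $\|\varphi\|_Y\le\max_{B'}(\mu_{B'}+d[\varphi]_{B'})$, where $[\varphi]_{B'}$ is taken at scale $j+1$. Since $Y$ covers at most half of any $B'$, (4.8) gives $\|J\|_{\varphi,h_+}\le c\exp(-\sum_{B'}\mu_{B'}^2/2h_+^2)$. Consequently
$$\|J\|_{\varphi,h_+}\big(1+\|\varphi\|_Y/h_+\big)^6\le c\,G_+(U,\varphi)^{1/2}.$$
These configurations therefore contribute at most $O(s^{1/2})+cL^{-d/2}\delta$. The four contributions add up to at most $\delta$.

**The norm at zero field.** Expand both exponentials in $D(B)$ to second order, using Lemma 3.2 in the integral remainder. In the norm $\|\cdot\|_{0,\ell}$,
$$D(B)=-(\theta V-\bar V)(B)+\Big[\tfrac12(\theta V(B))^2-\tfrac12\bar V(B)^2-(\operatorname{Loc}\mathbb E\theta K^<)(B)\Big]+O(s^3)H(B).\tag{4.9}$$
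The first term is $O(s)H(B)$ and has mean zero. The bracket is $O(s^2)H(B)$. Also $\|J-1\|_{0,\ell_+}\le O(s)e^{|U|}$, because the exponent of $J$ has norm $O(s)|U|$.

Thus Lemma 4.2 applies with $\delta_i=O(s)$ for a $D$-piece and $\delta_i=O(s^2)$ for a $K$-piece. Up to a total error $O(s^3)$ in $|\cdot|_{j+1}$, we may set $J=1$ and keep only the following terms, each with its factor $\pi(X)^{-1}$:

- one $K$-piece gives $\mathbb E\theta K^<(Y)$;
- one $D$-piece gives $\frac12\operatorname{Var}(\theta V(B))-(\operatorname{Loc}\mathbb E\theta K^<)(B)$;
- two $D$-pieces give $\operatorname{Cov}(\theta V(B),\theta V(B'))$.

A small $K$-piece marked at $B$ has the same hull as the $D$-piece $B$. Hence
$$K_+=\mathcal LK^<+q(V)+O(s^3).$$
By (4.5) and (4.6), $P_{j+1}(V_+)=P_{j+1}(\bar V)+O(s^3)$. Subtracting (4.4) and applying Lemma 4.3 to $K^<-P_j(V)$, we obtain
$$|K_+-P_{j+1}(V_+)|_{j+1}\le cL^{-1/2}\kappa s^3+O(s^3).$$
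Since $s_+\ge s/32$, this is at most $\kappa s_+^3$ if first $L$ and then $\kappa$ are taken large. ∎

## 5 Perturbative flow equations

**Proposition 5.1.** *There are homogeneous quadratic maps $T_j$, with $T_0=0$ and $|T_j(V)|_j=O(|V|_j^2)$, for which the following holds. Write*
$$\tilde V_j=V_j+u_j+T_j(V_j)=\tilde g_j\tau^2+\tilde\nu_j\tau+\tilde u_j .$$
*If $(V_j,K_j)\in\mathbb D_j$, then*
$$\tilde g_{j+1}=\tilde g_j-(n+8)b_j\tilde g_j^2+O(\bar g_js_j^2),\tag{5.1}$$
$$\tilde\nu_{j+1}=\big(1-(n+2)b_j\tilde g_j\big)\tilde\nu_j+\xi_{1,j}(\tilde g_j)+O(r_js_j^2),\tag{5.2}$$
$$\tilde u_{j+1}=\tilde u_j-\tfrac n4b_j\tilde\nu_j^2+\xi_{2,j}(\tilde g_j)\tilde\nu_j+\xi_{3,j}(\tilde g_j)+O(L^{-dj}s_j^3).\tag{5.3}$$
*The $\xi_{i,j}$ are real polynomials of degree at most $2$ that do not depend on $\nu_0$. On the disc of radius $2\bar g_j$ they are $O(r_j)$, $O(\ell_j^2)$ and $O(L^{-dj}s_j)$, respectively.*

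*Proof.* We may take $N>j+1$. In this proof, $g$ and $\nu$ denote the coefficients of a general $V$. Let $V^\circ\in\mathcal U$ solve $\mathbb E_{w_j}\theta V^\circ=V$. By Wick's rule,
$$F_j(V):=\tfrac12\operatorname{Var}_{w_j}(\theta V^\circ(\Lambda))=\frac12\sum_{x,y}\sum_{k=1}^4\frac{w_j(x-y)^k}{k!}\,\partial^kV(\varphi_x)\cdot\partial^kV(\varphi_y),$$
where the dot contracts all component indices. On a constant field, the contractions for $k=1,2,3,4$ are
$$2\tau(2g\tau+\nu)^2,\quad4(n+8)g^2\tau^2+4(n+2)g\nu\tau+n\nu^2,\quad24(n+2)g^2\tau,\quad12n(n+2)g^2 .$$
So the value of $F_j$ per site, with its $\tau^3$ term omitted, is $W_j^{\rm tree}+W_j^{\rm loop}$, where
$$W_j^{\rm tree}=w_j^{(1)}(4g\nu\tau^2+\nu^2\tau),$$
$$W_j^{\rm loop}=w_j^{(2)}\big[(n+8)g^2\tau^2+(n+2)g\nu\tau+\tfrac n4\nu^2\big]+(n+2)g^2\big[2w_j^{(3)}\tau+\tfrac n4w_j^{(4)}\big].$$
Set $T_j=W_j^{\rm tree}-\operatorname{Loc}P_j$. It obeys the stated bound by (2.2) and (4.5).

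The law of total variance reads $F_{j+1}(\bar V)=\mathbb E\theta F_j(V)+\frac12\operatorname{Var}(\theta V(\Lambda))$. Compare this with (4.3) and (4.4). By induction,
$$F_j(V)-\sum_{X\text{ connected}}P_j(V)(X)=\Theta_j(V)(\Lambda),$$
where $\Theta_j(V)\in\mathcal U$ is determined by $\Theta_0=0$ and
$$\Theta_{j+1}(\bar V)=\mathbb E\theta\,\Theta_j(V)+\operatorname{Loc}\mathbb E\theta P_j(V).$$
Evaluation on constant fields shows that $\Theta_j=T_j+W_j^{\rm loop}$. The recursion for $\Theta_j$ therefore says that
$$R_j(V):=W^{\rm loop}_{j+1}(\bar V)-\mathbb E\theta W_j^{\rm loop}(V)=\operatorname{Loc}\mathbb E\theta P_j(V)+\mathbb E\theta T_j(V)-T_{j+1}(\bar V).\tag{5.4}$$

The last member of (5.4) shows that $|R_j(V)|_j=O(|V|_j^2)$. With (4.6), it also gives
$$\tilde V_{j+1}=\mathbb E\theta\tilde V_j-R_j(\tilde V_j)+O(s_j^3)$$
in the norm $|\cdot|_j$. The middle member of (5.4), with (3.1), shows that
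$$R_j(V)=b_j\big[(n+8)g^2\tau^2+(n+2)g\nu\tau+\tfrac n4\nu^2\big]+\text{multiples of }g^2\tau,\ g\nu,\ g^2 .$$
The bound on the quadratic map $R_j$ holds for each of its monomials separately. Reading off the three coefficients proves (5.1)–(5.3). ∎

## 6 Global renormalisation group flow

From now on, primes denote derivatives in $\nu_0$ at fixed $m^2$.

### 6.1 The critical initial value

**Theorem 6.1.** *For each $m^2\in(0,1]$ there are open sets $\Omega_0\supset\Omega_1\supset\cdots$ in $\mathbb C$ with the following properties.*

(i) *On $\Omega_j$ we have $(V_j,K_j)\in\mathbb D_j$ for all $N\ge j$. The function $\nu_j$ maps $\Omega_j$ conformally onto $\{|z|<r_j\}$.*

(ii) *On $\Omega_{j+1}$ we have $|\nu_j|<r_j/2$ and $|\nu_{j+1}'/\nu_j'-1|\le\frac12$.*

(iii) *The intersection of the $\Omega_j$ is a single real point $\nu_0^c(m^2)$, and this point is continuous in $m^2$.*

*Proof.* Let $\Omega_0=\{|\nu_0|<r_0\}$. Suppose that (i) holds up to scale $j$, and put
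$$\Omega_{j+1}=\{\nu_0\in\Omega_j:|\nu_{j+1}|<r_{j+1}\}.$$
Take reciprocals in (5.1) and sum over the scales:
$$\frac1{\tilde g_{j+1}}=\frac1{\bar g_{j+1}}+\sum_{i\le j}E_i,\qquad E_i=O(s_i^2/\bar g_i)=O(s_i\beta_i),\tag{6.1}$$
where $E_i$ is analytic and obeys this bound on all of $\Omega_i$. By (2.2), the sum is $O(s_*)/\bar g_{j+1}$. Thus $g_{j+1}/\bar g_{j+1}=1+O(s_*)$. Theorem 4.4 now gives $(V_{j+1},K_{j+1})\in\mathbb D_{j+1}$ on $\Omega_{j+1}$.

Use $z=\nu_j$ as a coordinate on $\Omega_j$. By (3.1) and (4.6), $\nu_{j+1}=z+f(z)$ with
$$|f|\le\big(\tfrac54(n+2)+O(s_j)\big)\bar g_j\ell_j^2\le r_j/4 .$$
Also $r_{j+1}\le4L^{-d/2}r_j\le r_j/4$. By Rouché's theorem, $z+f(z)$ takes each value of modulus less than $r_{j+1}$ exactly once, at a point with $|z|<r_j/2$. At such points Cauchy's estimate gives $|df/dz|\le\frac12$. This proves (i) and (ii).

Each $\Omega_{j+1}$ has compact closure in $\Omega_j$. Since $|\nu_j'|\ge2^{-j}$, the diameter of $\Omega_j$ is at most $2^{j+1}r_j$, which tends to $0$. So the intersection is one point, and it is real by conjugation symmetry.

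For continuity, let $m_k^2\to m^2>0$, and let $z$ be a limit point of $\nu_0^c(m_k^2)$. Joint continuity and induction on $j$ give $|\nu_j|\le r_j/2$ at $(m^2,z)$ for every $j$. Hence $z=\nu_0^c(m^2)$. ∎

### 6.2 Derivatives of the flow

All derivatives are now evaluated at $\nu_0^c(m^2)$. Put $\lambda_j=\nu_j'/r_j>0$.

By Koebe's quarter theorem, the image of a disc of radius $\rho$ about $z$ under a univalent map $f$ contains the disc of radius $\frac14\rho|f'(z)|$ about $f(z)$. Apply this to the inverse of $\nu_j$, with $\rho=r_j/2$. It shows that $\Omega_j$ contains the disc of radius $1/(8\lambda_j)$ about $\nu_0^c$. Every analytic $f$ on $\Omega_j$ therefore satisfies
$$|f'|\le c\lambda_j\sup_{\Omega_j}|f|,\qquad|f''|\le c\lambda_j^2\sup_{\Omega_j}|f|.\tag{6.2}$$
This lets us differentiate the remainders in (5.1)–(5.3).

**Lemma 6.2.** *We have $\tilde\nu_j'=\nu_j'(1+O(s_j))$, $\tilde\nu_{j+1}'=\tilde\nu_j'(1+O(s_j))$, and*
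$$\tilde g_j'=O(\bar g_js_j^2\lambda_j),\qquad\tilde g_j''=O(\bar g_js_j^2\lambda_j^2),\qquad\tilde\nu_j''=O(r_js_j^2\lambda_j^2),\tag{6.3}$$
$$\tilde\nu_j'\asymp(\bar g_j/g)^{\bar\gamma}\,e^{O(\epsilon^2(j\wedge j_m))}.\tag{6.4}$$
*The limit $\nu_\infty'=\lim_j\tilde\nu_j'$ exists, uniformly for $m^2$ in compact subsets of $(0,1]$.*

*Proof.* The first claim is (6.2) applied to $\tilde\nu_j-\nu_j=O(r_js_j)$.

By Theorem 6.1(ii), $\lambda_{j+1}\ge\frac18L^{d/2}\lambda_j$. In view of (2.4), each of the sequences
$$s_j^2\lambda_j/\bar g_j,\qquad s_j^2\lambda_j^2/\bar g_j,\qquad r_js_j^2\lambda_j^2=s_j^2\nu_j'\lambda_j$$
grows by a factor of at least $4$ per scale. Differentiate (6.1), applying (6.2) to $E_i$ on $\Omega_i$. The resulting sums are dominated by their last terms, which gives the bounds on $\tilde g_j'$ and $\tilde g_j''$.

Differentiation of (5.2) now yields
$$\tilde\nu_{j+1}'=\big(1-(n+2)b_j\tilde g_j+O(s_j^2)\big)\tilde\nu_j',\qquad\tilde\nu_{j+1}''=(1+O(s_j))\tilde\nu_j''+O(r_js_j^2\lambda_j^2).$$
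Since $\tilde\nu_0''=0$, the second equation completes the proof of (6.3). By (5.1), the factor in the first equation equals $(\tilde g_{j+1}/\tilde g_j)^{\bar\gamma}e^{O(s_j^2)}$. Its product over $j$ telescopes, and (2.3) gives (6.4). The limit exists as claimed because $s_j$ decays geometrically beyond $j_m$. ∎

By (2.2), $1+\epsilon w_j^{(2)}\asymp L^{\epsilon(j\wedge j_m)}$. Thus (6.4) implies
$$\tilde\nu_j'\asymp L^{-(\bar\gamma\epsilon+O(\epsilon^2))(j\wedge j_m)},\qquad\nu_\infty'\asymp(m^2)^{\bar\gamma\epsilon/\alpha+O(\epsilon^2)}.\tag{6.5}$$
In (6.5) and its consequences, the constants in $\asymp$ also depend on a bound for $\max\{g/\epsilon,\epsilon/g\}$. The constants in the exponents do not.

## 7 Proof of Theorem 1.1

**The last integration.** Let $N\ge j_m$ and $\nu_0\in\Omega_N$. At scale $N$ there is only one block, so (3.3) gives
$$Z=e^{-u_N(\Lambda)}\,\mathbb E\theta\big(e^{-V_N(\Lambda)}+K_N(\Lambda)\big),\qquad\mathbb E=\mathbb E_{C_{>N}}.$$
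By Proposition 2.1(ii), the bound (4.7) and the expansion of $\theta e^{-V}$ used in (4.9) remain valid here. Thus $e^{u_N(\Lambda)}Z=1-\mathbb E\theta V_N(\Lambda)+O(s_N^2)$ in the norm $\|\cdot\|_{0,\ell_N}$. Taking the logarithm,
$$-\log Z=\mathbb E\theta\tilde V_N(\Lambda)+O(s_N^2),\tag{7.1}$$
and the Taylor coefficients of the remainder are analytic on $\Omega_N$. By (3.2),
$$\chi_N(m^2+\nu_0)=m^{-2}-m^{-4}\big(\tilde\nu_N+(n+2)C_{>N}(0)\tilde g_N+O(r_Ns_N)\big).$$
The expression in parentheses is $O(r_N)$, which tends to $0$. By (6.2) and (6.3), its derivative at $\nu_0^c$ is $\tilde\nu_N'(1+O(s_N))$. With $\nu^*(m^2)=m^2+\nu_0^c(m^2)$, we conclude that
$$\chi_N(\nu^*)\to m^{-2},\qquad\partial_\nu\chi_N(\nu^*)\to-m^{-4}\nu_\infty',\tag{7.2}$$
uniformly for $m^2$ in compact subsets of $(0,1]$.

**The exponent.** The function $\nu^*$ is continuous, and (7.2) shows that it is injective. Since $\nu^*(m^2)=m^2+O(g)$, it is increasing. Let $\nu_c=\lim_{m^2\downarrow0}\nu^*(m^2)$. The range of $\nu^*$ contains $(\nu_c,\nu_c+\frac12]$, and on this range $1/\chi$ is the inverse function of $\nu^*$. In particular, $\chi\uparrow\infty$ as $\nu\downarrow\nu_c$.

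By the uniformity in (7.2), $\chi$ is continuously differentiable and $\partial_\nu(1/\chi)=\nu_\infty'$. Hence, by (6.5),
$$t=\nu^*(m^2)-\nu_c=\int_0^{m^2}\frac{dx}{\nu_\infty'(x)}\asymp(m^2)^{1-\bar\gamma\epsilon/\alpha+O(\epsilon^2)}.\tag{7.3}$$
Since $\chi=m^{-2}$, this is (1.2).

**The critical point.** By (4.6),
$$g_{j+1}-g_j=O(\bar g_js_j),\qquad\nu_{j+1}-\nu_j=(n+2)C_{j+1}(0)g_j+O(r_js_j).$$
We have $\bar g_j\le g$ and $s_j=O(gL^{\epsilon j})$, so $g_j=g+O(g^2jL^{\epsilon j})$. Along the critical flow $\nu_j\to0$. Summing the second equation therefore gives
$$\nu_0^c(m^2)=-(n+2)g\sum_{j\ge0}C_{j+1}(0)+O(g^2)\sum_{j\ge0}(j+1)L^{\epsilon j}\ell_j^2 .$$
The last sum is $O(1)$. The first sum tends to $\tau^{(\alpha)}$ as $m^2\downarrow0$, and (1.3) follows. ∎

**Remark 7.1.** The proofs of (6.4) and (7.2) also apply when $\epsilon=0$. In that case $\nu_\infty'\asymp(1+g\log m^{-2})^{-\bar\gamma}$. The integral in (7.3) then gives $\chi(\nu_c+t)\asymp t^{-1}(1+g\log t^{-1})^{\bar\gamma}$ at the upper critical dimension.

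## 8 Proof of Theorem 1.2

We have $p_N=p_N^0+L^{-dN}\log Z(0)$, where $p_N^0$ is the Gaussian pressure with mass $m^2$. The latter does not depend on $\nu_0$, and it converges as a Riemann sum. By (7.1) and (5.3), $p_N(\nu^*)$ converges. Since $L^{-dj}s_j^2\lambda_j^2\asymp\beta_j(\tilde\nu_j')^2$, it follows from (7.1), (6.2) and (6.3) that
$$p_N''=-\tilde u_N''+O\big(\beta_N(\tilde\nu_N')^2\big).$$
Differentiating (5.3) twice, with the same estimates, gives
$$\tilde u_{j+1}''-\tilde u_j''=-\big(\tfrac n2b_j+O(s_j\beta_j)\big)(\tilde\nu_j')^2 .$$
Beyond $j_m$, the sequence $\beta_j$ decays geometrically and $\tilde\nu_j'$ changes by at most a bounded factor. So $p_N''$ converges locally uniformly in $\nu\in(\nu_c,\nu_c+\frac12)$. The specific heat therefore exists, and
$$c_H=\sum_{j\ge0}\big(\tfrac n2b_j+O(s_j\beta_j)\big)(\tilde\nu_j')^2 .$$

For $j\le j_m$, the coefficient in parentheses is comparable to $L^{\epsilon j}$, by Lemma 2.2. Since $b_j\ge0$, the sum over $j>j_m$ lies between $-O(s_*)$ and $O(1)$ times the term $j=\lfloor j_m\rfloor$. By (6.5),
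$$c_H\asymp\sum_{0\le j\le j_m}L^{(\epsilon(1-2\bar\gamma)+O(\epsilon^2))j},\qquad1-2\bar\gamma=\frac{4-n}{n+8}.$$
By (1.2), $L^{j_m}=\chi^{1/\alpha}\asymp t^{-1/\alpha+O(\epsilon)}$. The three cases of the theorem follow by summing the geometric upper and lower bounds. For $n\le4$ and small $t$, the prefactors are absorbed by increasing $C$ by $1$. ∎

## 9 Estimates on covariance decomposition

*Proof of Proposition 2.1.* **A telescoping identity.** For $R\in\{1,2,4,\dots\}$ and $x=\sin^2\vartheta\in[0,1]$, let
$$f_R(x)=\frac{\sin^2R\vartheta}{R^2\sin^2\vartheta},\qquad v_R(x)=\frac{f_R(x)^8-f_{2R}(x)^8}{x}.$$
Then $f_1=1$ and $f_{2R}=f_R(1-R^2xf_R)$. So $f_R$ is a polynomial of degree $R-1$, and $v_R$ is a polynomial of degree less than $16R$.

We have $0\le f_R\le\min\{1,(R^2x)^{-1}\}$, and $f_R\ge4/\pi^2$ when $x\le R^{-2}$. Since $R^2xf_R\in[0,1]$,
$$R^2f_R^9\le v_R\le8R^2f_R^9,\qquad\sum_Rv_R(x)=\frac1x\quad(0<x\le1).$$

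**The decomposition.** Kato's formula [Kat60] states that, for $0<\alpha<2$, $\lambda\ge0$ and $m^2>0$,
$$\frac1{\lambda^{\alpha/2}+m^2}=\int_0^\infty\frac{\rho(y)\,dy}{\lambda+y},\qquad\rho(y)=\frac{\pi^{-1}\sin(\pi\alpha/2)\,y^{\alpha/2}}{y^\alpha+m^4+2m^2y^{\alpha/2}\cos(\pi\alpha/2)}.\tag{9.1}$$
In our range of $\alpha$, the density $\rho(y)$ is within absolute constant factors of $y^{\alpha/2}(y^{\alpha/2}+m^2)^{-2}$. In particular, $\rho(y)\le c\min\{y^{-\alpha/2},m^{-2}\}$. Define
$$\Gamma_R(\lambda)=\int_0^\infty v_R\Big(\frac{\lambda+y}{4d+y}\Big)\frac{\rho(y)\,dy}{4d+y},\qquad C_{j+1}=\sum_{R:\ L^j<64R\le L^{j+1}}\Gamma_R(-\Delta).$$
Each $\Gamma_R$ is a polynomial of degree less than $16R$, nonnegative on $[0,4d]$ and continuous in $m^2$. The sum over all $R$ is (9.1). This proves (i).

**The upper bound.** For $y\le1$, the factor $v_R$ in the integral is at most $cR^2(1+R^2y)^{-2}(1+R^2\lambda)^{-7}$. For $y\ge1$, it is at most $cR^{-16}$. Hence
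$$\Gamma_R(\lambda)\le c\min\{R^\alpha,m^{-2}\}(1+R^2\lambda)^{-7}\qquad(0\le\lambda\le4d).\tag{9.2}$$
Since $\lambda(k)\ge c|k|^2$, Fourier inversion bounds $\nabla^a$ of the kernel of $\Gamma_R(-\Delta)$ by $cR^{-d-|a|}\min\{R^\alpha,m^{-2}\}$, for $|a|\le10$. Summation over $R>L^j/64$ gives
$$|\nabla^aC_{j+1}(x)|\le cL^{-j(d+|a|)}\min\{L^{\alpha j},m^{-2}\}.$$
As $L^\alpha\ge4$, this implies (2.1) for a suitable $\ell_0$.

On the torus, the multiplier of $C_{>N}$ is at most $m^{-2}$ at $k=0$. At the other $k\in2\pi L^{-N}\mathbb Z^d\cap(-\pi,\pi]^d$, (9.2) bounds it by $cm^{-2}(L^N|k|)^{-14}$. Thus $|\nabla^aC_{>N}|\le cm^{-2}L^{-N(d+|a|)}$, which completes (ii).

**The lower bound.** The smallest $R$ occurring in $C_{j+1}$ satisfies $L^j/64<R\le L^j$. If $j\le j_m$, then $m^2\le R^{-\alpha}$. For $\lambda=0$ and $y\in[\frac12R^{-2},R^{-2}]$, we have $\rho(y)\ge cR^\alpha$ and $v_R\ge cR^2$. Therefore $\sum_xC_{j+1}(x)\ge\Gamma_R(0)\ge cR^\alpha$, which is (iii). ∎

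## 10 Supersymmetry and $n=0$

### 10.1 Infinite volume limit

Project the walk on $\mathbb Z^d$ to each torus. The self-intersection local time of the projection is nonincreasing in $N$. It equals $I_T$ for large $N$, because the walk visits finitely many sites by time $T$. Monotone convergence gives $\chi_N\uparrow\chi$.

### 10.2 Supersymmetric representation

For $n=0$, the field has two real components $\varphi^1,\varphi^2$ and two Grassmann components $\psi,\bar\psi$. With $\phi=(\varphi^1+i\varphi^2)/\sqrt2$, put $\tau=\phi\bar\phi+\psi\bar\psi$. The expectation $\mathbb E_C$ now includes the Grassmann Gaussian integral
$$\mathbb E_C\prod_i\bar\psi_{x_i}\psi_{y_i}=\det\big(C(x_i-y_k)\big)_{i,k}.$$

We use the following result from [BIS09, Sections 3–5]. Let $Q$ be a symmetric Markov generator on a finite set $\Lambda$. Let $m^2>0$, $C=(-Q+m^2)^{-1}$, $g>0$ and $\nu_0\in\mathbb R$. Then $\mathbb E_Ce^{-V_0(\Lambda)}=1$ and
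$$\int_0^\infty E_x\big(e^{-gI_T}1_{X(T)=y}\big)e^{-(m^2+\nu_0)T}dT=\mathbb E_C\big(\bar\phi_x\phi_ye^{-V_0(\Lambda)}\big).\tag{10.1}$$
By $O(2)$ symmetry we may replace $\bar\phi_x\phi_y$ by $\varphi_x^1\varphi_y^1$. The translation leading to (3.2) acts only on $\varphi^1$, so (3.2) holds. It remains to specify the symmetry and the norms of Section 3.

**Symmetry.** In place of $O(n)$ invariance, we require functions to be even in the real variables, even in the Grassmann variables, and annihilated by the odd derivation
$$\mathcal Q=\sum_x\big(\psi_x\partial_{\phi_x}+\bar\psi_x\partial_{\bar\phi_x}-\phi_x\partial_{\psi_x}+\bar\phi_x\partial_{\bar\psi_x}\big).$$
Such functions form an algebra containing each $\tau_x$. The convolution $\mathbb E_C\theta$ has generator $\sum_{x,y}C(x-y)(\partial_{\phi_x}\partial_{\bar\phi_y}+\partial_{\psi_x}\partial_{\bar\psi_y})$. This commutes with $\mathcal Q$, so convolution preserves the algebra.

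On constant fields, the Taylor series of such a function is $F=a+b\psi\bar\psi$. The equation $\mathcal QF=0$ says that $\partial_\phi a=b\bar\phi$ and $\partial_{\bar\phi}a=b\phi$. Hence $a=f(\phi\bar\phi)$ and $b=f'(\phi\bar\phi)$, so $F=f(\tau)$. Thus $\operatorname{Loc}$ is defined as before.

Convolutions compose, and expectations factorise beyond the range of the covariance, as in the real case. In Wick's rule a closed index loop contributes $2-2=0$. So (3.1) and the contractions in Section 5 hold with $n=0$.

**Norms.** We expand $F$ about a real field $\varphi$ in the variables $(\dot\varphi,\psi,\bar\psi)$. Letters are formed from all four components, and $k$ is the total degree. The quantities $\|\varphi\|_X$, $G$ and $H$ involve only the real components.

The fluctuation field also has Grassmann components $\eta,\bar\eta$. In the norm of a function of both fields, at fixed real $\zeta$, we give each scale-$j$ letter of $\eta,\bar\eta$ the weight $\ell$ in place of $r$. Submultiplicativity is unaffected. The shift $\theta$ replaces a Grassmann letter by a sum of two letters, of weights $r$ and $\ell$. This gives the first bound in (3.4).

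The Grassmann expectation of a word in $\eta,\bar\eta$ is zero or, up to sign, a determinant of covariances of letters. By Gram's inequality and (2.1), it is at most $\ell^k$ in absolute value for a word of length $k$. This gives the second bound in (3.4).

The proofs of Lemmas 3.1–3.3 now apply as written. In (3.8), a letter of the fluctuation field has norm at most $\ell+\|\zeta\|_X$. The substitution in Lemma 4.3 acts only on the site index, so it applies to all four components. Sections 4–7 use nothing further, and Theorem 1.1 holds for $n=0$. Since $\chi$ is monotone in $\nu$ in this case, our $\nu_c$ is also the threshold for finiteness of $\chi$.

## References

[Abd07] A. Abdesselam. A complete renormalization group trajectory between two fixed points. *Commun. Math. Phys.* 276 (2007).

[ABKM19] S. Adams, S. Buchholz, R. Kotecký and S. Müller. Cauchy–Born rule from microscopic models with non-convex potentials. arXiv:1910.13564.

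[ACG13] A. Abdesselam, A. Chandra and G. Guadagni. Rigorous quantum field theory functional integrals over the $p$-adics I: anomalous dimensions. arXiv:1302.5971.

[Bau13] R. Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. *Probab. Theory Related Fields* 157 (2013).

[BBS15a] R. Bauerschmidt, D.C. Brydges and G. Slade. Logarithmic correction for the susceptibility of the 4-dimensional weakly self-avoiding walk: a renormalisation group analysis. *Commun. Math. Phys.* 337 (2015).

[BBS15b] R. Bauerschmidt, D.C. Brydges and G. Slade. A renormalisation group method. III. Perturbative analysis. *J. Stat. Phys.* 159 (2015).

[BIS09] D.C. Brydges, J.Z. Imbrie and G. Slade. Functional integral representations for self-avoiding walk. *Probab. Surveys* 6 (2009), 34–61.

[BMS03] D.C. Brydges, P.K. Mitter and B. Scoppola. Critical $(\Phi^4)_{3,\epsilon}$. *Commun. Math. Phys.* 240 (2003).

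[Bry09] D.C. Brydges. Lectures on the renormalisation group. In *Statistical Mechanics*, IAS/Park City Math. Ser. 16 (2009).

[BS73] P.M. Bleher and Ya.G. Sinai. Investigation of the critical point in models of the type of Dyson's hierarchical models. *Commun. Math. Phys.* 33 (1973).

[BS15] D.C. Brydges and G. Slade. A renormalisation group method. I, II, IV, V. *J. Stat. Phys.* 159 (2015).

[BY90] D. Brydges and H.-T. Yau. Grad $\phi$ perturbations of massless Gaussian fields. *Commun. Math. Phys.* 129 (1990).

[FMN72] M.E. Fisher, S. Ma and B.G. Nickel. Critical exponents for long-range interactions. *Phys. Rev. Lett.* 29 (1972).

[Kat60] T. Kato. Note on fractional powers of linear operators. *Proc. Japan Acad.* 36 (1960).

[LSW17] M. Lohmann, G. Slade and B.C. Wallace. Critical two-point function for long-range $O(n)$ models below the upper critical dimension. *J. Stat. Phys.* 169 (2017).

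[Mit16] P.K. Mitter. On a finite range decomposition of the resolvent of a fractional power of the Laplacian. *J. Stat. Phys.* 163 (2016); erratum, 166 (2017).

[MS08] P.K. Mitter and B. Scoppola. The global renormalization group trajectory in a critical supersymmetric field theory on the lattice $\mathbb Z^3$. *J. Stat. Phys.* 133 (2008).

[Par25] J. Park. A renormalisation group map for short- and long-ranged weakly coupled $|\varphi|^4$ models in $d\ge4$ at and above the critical point. arXiv:2511.03495.

[Sla18] G. Slade. Critical exponents for long-range $O(n)$ models below the upper critical dimension. *Commun. Math. Phys.* 358 (2018). arXiv:1611.06169.

[WF72] K.G. Wilson and M.E. Fisher. Critical exponents in 3.99 dimensions. *Phys. Rev. Lett.* 28 (1972).
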